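# The price of anarchy of pay-as-bid auctions is $1-\Theta(d/k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sell $k$ identical units by a first-price (pay-as-bid) auction to bidders with independent private values, each of whom wants at most $d$ units. We show that the worst-case fraction of welfare lost in a Bayes–Nash equilibrium is $\Theta(d/k)$. The upper bound holds for any number of bidders and any value distributions with finite means. For unit demand, the price of anarchy lies between $1-30/k$ and $1-1/(11k)$. Hartline, Shah and vonAllmen recently proved that it tends to $1$ when values are bounded and have densities bounded below. Under their assumptions we show that even the total welfare loss, not divided by $k$, tends to zero. We also give tight bounds for approximate equilibria.

## 1. Model and results

### Model

There are $k$ units and $n$ bidders, and $1\le d\le k$. We assume $nd\ge k$, since otherwise all demand is served. Bidder $i$ has marginal values $v_{i1}\ge\dots\ge v_{id}\ge0$ with finite means. The vectors $v_1,\dots,v_n$ are independent. The coordinates of one vector may be correlated.

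Bidder $i$ submits bids $b_{i1}\ge\dots\ge b_{id}\ge0$, chosen as a function of $v_i$ and private randomness. The $k$ highest bids each win a unit and are paid. Utilities are quasilinear. Ties are broken by a uniformly random ordering of the bidders. The case $d=1$ is the model of [HSV].

Let $W$ be the expected welfare of a strategy profile, and $\mathrm{OPT}$ the expected sum of the $k$ largest marginal values. Given $v_i$, let $\bar\pi_i$ be bidder $i$'s expected utility, and let $U_i$ be the supremum of her expected utility over all bid vectors. The *total regret* is
$$R=\sum_i\mathbb E[U_i-\bar\pi_i].$$

The profile is an *$\epsilon$-equilibrium* if $\bar\pi_i\ge U_i-\epsilon$ almost surely for all $i$, and an *equilibrium* if this holds with $\epsilon=0$. It is *individually rational* if $\bar\pi_i\ge0$ almost surely for all $i$. Individual rationality holds in every equilibrium, and whenever nobody overbids.

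Let $\mathrm{PoA}(k,d)$ be the infimum of $W/\mathrm{OPT}$ over all $n$, all distributions and all equilibria. Throughout, $K=k/d$.

### Previous results

* **Arbitrary distributions.** Smoothness arguments give $\mathrm{PoA}(k,d)\ge1-1/e$. See Syrgkanis and Tardos [ST] and Hartline, Hoy and Taggart [HHT], and, for general $d$, de Keijzer, Markakis, Schäfer and Telelis [KMST]. Jin and Lu [JL] proved $\mathrm{PoA}(1,1)=1-1/e^2$. For $k\ge2$ we know of no earlier distribution-free guarantee above $1-1/e$.
* **Large markets.** Swinkels [Sw] proved asymptotic efficiency under regularity assumptions on the distributions. Hartline, Shah and vonAllmen [HSV, Theorem 2] take $d=1$ and assume, for fixed $\bar v,\kappa>0$,
$$v_i\in[0,\bar v],\qquad \mathbb P(z<v_i<z')\ge\kappa(z'-z)\quad\text{for }0\le z<z'\le\bar v.\tag{D}$$
For $\epsilon_k$-equilibria without overbidding, with $\epsilon_k\to\epsilon$, they show that $\liminf_k W/\mathrm{OPT}$ equals $1$ if $\epsilon=0$, and is at least $1-O(\epsilon\log(1/\epsilon))$ for small $\epsilon>0$. They remark, crediting Swinkels, that the argument of [Sw] extends to give $1-O(\epsilon)$. These are limit statements, with constants that depend on the environment.

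### New results

**Theorem 1.** Every strategy profile satisfies
$$\mathrm{OPT}-W\le\frac{30d}{k}\,\mathrm{OPT}+3R.$$
Every individually rational $\epsilon$-equilibrium satisfies
$$\mathrm{OPT}-W\le\frac{30d}{k}\,\mathrm{OPT}+12k\epsilon.$$
As $K\to\infty$, the numerator $30d$ can be replaced by $(1+o(1))(14d-6)$.

**Theorem 2.** For all $1\le d\le k$ there is an instance with an equilibrium in which nobody overbids and $\mathrm{OPT}-W\ge\frac1{44}\cdot\frac dk\,\mathrm{OPT}>0$. If $d$ divides $k$, then $1/44$ can be replaced by $1/11$, and by $4/27-o(1)$ as $K\to\infty$.

Hence $\mathrm{PoA}(k,d)=1-\Theta(d/k)$. In particular, for every $k$,
$$1-\frac{30}{k}\ \le\ \mathrm{PoA}(k,1)\ \le\ 1-\frac1{11k}.$$

Under the assumptions of [HSV], convergence is faster still.

**Theorem 3.** Let $d=1$ and $k\ge100$, and assume (D). Every equilibrium satisfies
$$\mathrm{OPT}-W\le\frac{66\sqrt{k\ln k}}{\kappa n}+\frac{9\bar v}{k}.$$
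Since $n\ge k$ and $\mathrm{OPT}\ge k\kappa\bar v^2/2$, the total loss tends to $0$ and $W/\mathrm{OPT}\ge1-O(k^{-3/2}\sqrt{\log k})$.

Finally, we determine the exact coefficient of $\epsilon$ in the large-supply limit.

**Theorem 4.** If $K\ge30$, every individually rational $\epsilon$-equilibrium satisfies
$$\mathrm{OPT}-W\le2\sqrt{\frac{\ln K}{K}}\;\mathrm{OPT}+k\epsilon.$$
For all $k,d$ and $\epsilon\in(0,1)$, there is an $\epsilon$-equilibrium without overbidding that has $\mathrm{OPT}=k$ and $\mathrm{OPT}-W=k\epsilon$.

### Idea of the proof

Concentration arguments, as in [Sw] and [HSV], locate the winning threshold only to within about $\sqrt{dk}$ bids. To lose just $O(d)$ units, we must show that the bids inside this window are almost sorted by value.

We compare all bidders with one common allocation rule, the distribution function of a mixture of $3d$ consecutive order statistics of the bids. This rule lies below every bidder's true rule, and the total gap is $O(d)$ units. Best responses to a common rule are sorted by value, so each misplaced bid incurs regret against that rule. A resampling argument shows that this regret pays for the welfare lost through the misplaced bid.

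The convexity step in Lemma 8 is the standard envelope argument, as in Myerson [My].

## 2. Preliminaries

The two inequalities of Theorem 1 are trivial for $K<30$, so **we assume $K\ge30$ except in the examples**. We may also assume that expected payments are finite. Otherwise $R=\infty$ and the profile is not individually rational.

We use the standard Chernoff bounds. If $X$ is a sum of independent $[0,d]$-valued variables, $\mu>0$ and $\Delta\ge0$, then
$$\begin{aligned}
\mathbb EX\le\mu&\ \Longrightarrow\ \mathbb P(X\ge\mu+\Delta)\le e^{-\Delta^2/(d(2\mu+\Delta))},\\
\mathbb EX\ge\mu&\ \Longrightarrow\ \mathbb P(X\le\mu-\Delta)\le e^{-\Delta^2/(2d\mu)}.
\end{aligned}\tag{1}$$

**Scores.** Implement tie-breaking by independent uniform priorities $\theta_i\in[0,1]$, which the bidders do not observe. The triples $\xi_i=(v_i,b_i,\theta_i)$ are independent.

A *slot* is a pair $e=(i,h)$ with $1\le h\le d$. Its *score* is $s_e=(b_{ih},\theta_i,-h)$. Scores are ordered lexicographically, and $b(s)$ denotes the first coordinate of a score $s$. Almost surely the scores are distinct, and none equals any given fixed score. List them as $S_1>S_2>\cdots$. The slot with score $S_j$ has *rank* $j$, and ranks $1,\dots,k$ win.

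Let $N(s)$ be the number of scores above $s$, and let $N_{-i}(s)$ count those not belonging to bidder $i$. Slot $e=(i,h)$ wins exactly when $N_{-i}(s_e)\le k-h$. Put
$$x_e=\mathbb P(e\text{ wins}\mid\xi_i),\qquad \pi_i=\sum_h(v_{ih}-b_{ih})x_{ih}.$$
Then $\bar\pi_i=\mathbb E[\pi_i\mid v_i]$ and $\mathbb E\sum_ex_e=k$.

**Uniformity.** If $\sigma$ is a random score without atoms and $F(s)=\mathbb P(\sigma<s)$, then $F(\sigma)$ is uniform on $[0,1]$. Indeed, $\mathbb E[F(\sigma)^r]$ is the probability that the first of $r+1$ independent copies of $\sigma$ is the largest. This equals $1/(r+1)$, and moments determine a law on $[0,1]$.

**Positions.** Let $t(s)=\mathbb EN(s)$, a nonincreasing function of $s$. The *position* of slot $e$ is $t_e=t(s_e)$. Uniformity, applied to the score of a uniformly random slot, gives
$$\mathbb E\,\#\{e:t_e\le y\}=\mathbb E\,\#\{e:t_e<y\}=\min(y,nd)\qquad(y\ge0).\tag{2}$$
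Define the *value position* $t'_e$ in the same way from the triples $(v_{ih},\theta_i,-h)$. It also satisfies (2). Both $t_{ih}$ and $t'_{ih}$ depend only on $\xi_i$.

**Levels.** At level $z\ge0$, call a slot *high* if $v_e>z$ and *low* otherwise. Let $M(z)$ be the number of high slots, and put
$$m(z)=\mathbb EM(z),\qquad V(z)=\mathbb E\min(k,M(z)),\qquad w(z)=\mathbb E\sum_{e\text{ high}}x_e.$$
The loss at level $z$ is $L(z)=V(z)-w(z)\ge0$. By the layer-cake formula,
$$\mathrm{OPT}=\int_0^\infty V(z)\,dz,\qquad \mathrm{OPT}-W=\int_0^\infty L(z)\,dz.\tag{3}$$

## 3. A common allocation rule

Define two sets of ranks,
$$I=\{k-3d+2,\dots,k-2d+1\},\qquad J=\{k-4d+2,\dots,k-d+1\}.$$
Thus $|I|=d$, $|J|=3d$, and $J$ consists of the integers within distance $d$ of $I$. The average of $k-j+d$ over $j$ in either set is
$$\gamma=\frac{7d-3}{2}.$$
The common allocation rule is
$$H(s)=\frac1{3d}\sum_{j\in J}\mathbb P(S_j<s)=\frac1{3d}\sum_{j\in J}\mathbb P(N(s)\le j-1).$$
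Write $q_e=H(s_e)$. For every slot $(i,h)$ and every fixed score $s$,
$$H(s)\le\mathbb P(N(s)\le k-d)\le\mathbb P(N_{-i}(s)\le k-h).\tag{4}$$
In particular $q_e\le x_e$.

For $0<g\le k-4d$, set
$$\delta(g)=\exp\Big(-\frac{(k-4d-g)^2}{2dk}\Big).$$
Since $H(s)\ge\mathbb P(N(s)<k-4d)$, the first bound in (1) gives
$$t(s)\le g\ \Longrightarrow\ H(s)\ge1-\delta(g).\tag{5}$$

**Lemma 5 (small total gap).** $\mathbb E\sum_e(x_e-q_e)\le\gamma$.

*Proof.* Let $e=(i,h)$. We have $N(s)\le N_{-i}(s)+d$, and $s_e$ is independent of the other bidders' scores. Hence
$$\mathbb Eq_e\ge\frac1{3d}\sum_{j\in J}\mathbb P\big(N_{-i}(s_e)\le j-d-1\big)\ge\frac1{3d}\sum_{j\in J}\mathbb P\big(\operatorname{rank}(e)\le j-d\big).$$
Exactly $j-d$ slots have rank at most $j-d$. Summing over $e$ gives $\mathbb E\sum_eq_e\ge k-\gamma$. ∎

**Lemma 6 (resampling).** Let $T\subseteq[0,1]$ be an interval determined by $\xi_i$, of length $|T|$. Then
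$$\mathbb E\Big[\#\{\ell\in I:\ S_\ell\text{ does not belong to }i,\ H(S_\ell)\in T\}\ \Big|\ \xi_i\Big]\le3d\,|T|.$$

*Proof.* Replace $\xi_i$ by an independent copy, keeping the other bidders fixed. Let $S'_1>S'_2>\cdots$ be the new scores. They have the original joint law and are independent of $\xi_i$.

The rank of any other bidder's slot changes by at most $d$. So each score counted in the statement equals $S'_j$ for a distinct $j\in J$. The conditional expectation is therefore at most $\sum_{j\in J}\mathbb P(H(S'_j)\in T\mid\xi_i)$.

If $j$ is uniform on $J$, then $S'_j$ is atomless with distribution function $H$, so $H(S'_j)$ is uniform. The sum thus equals $3d|T|$. ∎

The best utility that value $z\ge0$ can obtain against $H$ is
$$u(z)=\sup_s\,(z-b(s))H(s).$$
This function is nonnegative, convex, nondecreasing and $1$-Lipschitz. Let $a(z)\in[0,1]$ be its right derivative, which is nondecreasing.

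**Lemma 7 (deviation).** $U_i\ge\sum_hu(v_{ih})$.

*Proof.* The supremum defining $u(z)$ may be restricted to $b(s)\le z$. Take any scores $\sigma_1,\dots,\sigma_d$ with $b(\sigma_h)\le v_{ih}$. It suffices to show that
$$U_i\ge\sum_h(v_{ih}-b(\sigma_h))H(\sigma_h).$$
Sorting the $\sigma_h$ into decreasing order preserves the constraints $b(\sigma_h)\le v_{ih}$. By the rearrangement inequality, it does not decrease the right side. So assume they are sorted.

For $\tau>0$, the vector $(b(\sigma_h)+\tau)_h$ is a legal bid. By (4), its $h$-th slot wins with probability at least $H(\sigma_h)$. Its utility is thus at least the right side minus $d\tau$. Let $\tau\to0$. ∎

**Lemma 8 (regret against $H$).** For every slot $e$,
$$u(v_e)-(v_e-b_e)q_e\ \ge\ \int_0^{v_e}(a(z)-q_e)^+dz+\int_{v_e}^\infty(q_e-a(z))^+dz.$$

*Proof.* For every $y\ge0$ we have $u(y)\ge(y-b_e)q_e$. So the left side is at least
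$$u(v_e)-u(y)-(v_e-y)q_e=\int_y^{v_e}(a(z)-q_e)\,dz.$$
Let $y$ tend to $\inf\{z\ge0:a(z)\ge q_e\}\in[0,\infty]$. Since $a$ is nondecreasing, this oriented integral tends to the right side of the lemma. ∎

## 4. Proof of Theorem 1

### Active bidders

When $n$ is much larger than $k$, we cannot afford to charge $\epsilon$ to every bidder. We charge only the *active* bidders, defined as follows for the two parts of the theorem.

* **Setting A (any profile).** Every bidder is active. Put $\mathcal R=R$ and $\eta=0$.
* **Setting B (individually rational $\epsilon$-equilibrium).** A bidder is active if one of her slots has $t_e\le2k$ or $t'_e\le2k$. Put $\mathcal R=4k\epsilon$ and $\eta=ke^{-K/4}$.

Let $\chi_i$ be the indicator that $i$ is active. It depends only on $\xi_i$. A slot $e=(i,h)$ is active if $i$ is, and we write $\chi_e=\chi_i$.

Let $Y$ be the number of inactive winning slots. Let $M^{\rm act}(z)$ be the number of active high slots, and put $Y'(z)=(\min(k,M(z))-M^{\rm act}(z))^+$.

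**Lemma 9.** In both settings:

1. $\mathbb E\sum_i\chi_iU_i\le\mathcal R+\mathbb E\sum_i\pi_i$.
2. $\mathbb EY\le\eta$, and $\mathbb EY'(z)\le\eta$ for every $z$.
3. Every slot with $t_e\le2k$ is active. If $m(z)\le2k$, every high slot is active.

*Proof.* Setting A is immediate. In Setting B, let $Z=\#\{e:t_e\le2k\}$ and $Z'=\#\{e:t'_e\le2k\}$.

For part 1, the inequalities $U_i\le\bar\pi_i+\epsilon$ and $\bar\pi_i\ge0$ give $\chi_iU_i\le\bar\pi_i+\epsilon\chi_i$. By (2), $\mathbb E\sum_i\chi_i\le\mathbb E[Z+Z']\le4k$.

For part 3, note that a high slot has $t'_e\le m(z)$.

For part 2, the top $Z$ slots are active, so $Y\le(k-Z)^+$. If $m(z)\le2k$, then $Y'(z)=0$ by part 3. Otherwise every low slot has $t'_e\ge m(z)>2k$. Then $M^{\rm act}(z)\ge Z'$, and so $Y'(z)\le(k-Z')^+$.

If $nd\le2k$, then $Z=Z'=nd\ge k$ and we are done. Otherwise each of $Z,Z'$ is a sum of independent $[0,d]$-valued variables and has mean $2k$. By (1), each is at most $k$ with probability at most $e^{-K/4}$. ∎

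### The incentive inequality

Define
$$\begin{aligned}
\Gamma(z)&=\mathbb E\Big[\sum_{e\text{ high}}\chi_e(a(z)-q_e)^++\sum_{e\text{ low}}\chi_e(q_e-a(z))^+\Big],\\
D(z)&=\mathbb E\sum_e\mathbf 1\{b_e\le z<v_e\}\,(x_e-\chi_eq_e).
\end{aligned}$$
Both are nonnegative, and $\int_0^\infty D\le W<\infty$. Apply Lemma 8, then Lemmas 7 and 9(1):
$$\begin{aligned}
\int_0^\infty\Gamma&\le\mathbb E\sum_e\chi_e\big[u(v_e)-(v_e-b_e)q_e\big]\\
&\le\mathcal R+\mathbb E\sum_e(v_e-b_e)(x_e-\chi_eq_e)\ \le\ \mathcal R+\int_0^\infty D.
\end{aligned}$$
Define the residual loss $\Phi(z)=L(z)-3(\Gamma(z)-D(z))$. By (3),
$$\mathrm{OPT}-W\le3\mathcal R+\int_0^\infty\Phi(z)\,dz.\tag{6}$$

We bound $\Phi$ in two ways. Neither uses incentives.

**Lemma 10.** For every $z$, $\ \Phi(z)\le14d-6+5\eta$.

*Proof.* Write $a=a(z)$. Let $T_e=[q_e,a]$ if $e$ is high and $T_e=[a,q_e]$ if $e$ is low, where a reversed interval is empty. Then $\Gamma(z)=\mathbb E\sum_e\chi_e|T_e|$.

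Let $\Lambda$ be $\min(k,M(z))$ minus the number of high winners, so that $L(z)=\mathbb E\Lambda$. We have both
$$\Lambda\le Y'(z)+\#\{\text{active high losers}\},\qquad \Lambda\le Y+\#\{\text{active low winners}\}.$$
Fix $\ell\in I$. Let $C_\ell$ count the active slots $e$ that satisfy $H(S_\ell)\in T_e$ and do not belong to the owner of $S_\ell$. There are two cases.

* Suppose $H(S_\ell)\le a$. Every high loser has $q_e\le H(S_\ell)\le a$. So there are at most $C_\ell+d$ active high losers.
* Suppose $H(S_\ell)>a$. Every low slot of rank at most $\ell$ has $a<H(S_\ell)\le q_e$. So there are at most $C_\ell+d+(k-\ell)$ active low winners.

In either case,
$$\Lambda\le Y+Y'(z)+(k-\ell+d)+C_\ell.$$
For $e=(i,h)$, both $\chi_e$ and $T_e$ are determined by $\xi_i$. Lemma 6 therefore gives $\mathbb E\sum_{\ell\in I}C_\ell\le3d\,\Gamma(z)$. Averaging over $\ell\in I$ and using Lemma 9(2), we get
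$$L(z)\le2\eta+\gamma+3\Gamma(z).$$
By Lemmas 5 and 9(2),
$$D(z)\le\mathbb E\sum_e(x_e-q_e)+\mathbb E\sum_e(1-\chi_e)x_e\le\gamma+\eta.$$
Hence $\Phi(z)\le4\gamma+5\eta=14d-6+5\eta$. ∎

This additive bound is too weak at levels with few high slots. The next lemma covers those levels, and it is what allows unbounded values.

**Lemma 11.** If $0<g\le k-4d$ and $m(z)\le g$, then $\Phi(z)\le3\delta(g)V(z)$.

*Proof.* Write $\delta=\delta(g)$, $a=a(z)$ and $\alpha=(1-\delta-a)^+$. Call a slot *safe* if $t_e\le g$. By (5), safe slots have $q_e\ge1-\delta$. By (2), their expected number is $g$. By Lemma 9(3), all safe slots and all high slots are active. Therefore
$$\Gamma(z)-D(z)\ge\mathbb E\sum_{e\text{ high}}\big[(a-q_e)^+-(x_e-q_e)\big]+\mathbb E\sum_{e\text{ low and safe}}(q_e-a)^+.$$
We bound the summands as follows.

* A safe high slot contributes at least $q_e-x_e\ge1-\delta-x_e$.
* An unsafe high slot contributes at least $a-x_e\ge1-\delta-x_e-\alpha$.
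* A safe low slot contributes at least $\alpha$.

The expected number of safe low slots, minus the expected number of unsafe high slots, is $g-m(z)\ge0$. So the $\alpha$ terms have nonnegative total. Since $m(z)\ge V(z)$,
$$\Gamma(z)-D(z)\ge(1-\delta)m(z)-w(z)\ge L(z)-\delta V(z).$$
Thus $\Phi(z)\le3\delta V(z)-2L(z)\le3\delta V(z)$. ∎

### Combining the two bounds

Fix $0<g\le k-4d$ and suppose $m(z)>g$. Keep each bidder independently with probability $g/m(z)$, and let $M'\le M(z)$ count the high slots of the kept bidders. Then $\mathbb EM'=g$ and $\operatorname{Var}M'\le dg$. Since $(M'-k)^+\le(M'-g)^2/(4(k-g))$,
$$V(z)\ge\mathbb E\min(k,M')\ge g-\frac{dg}{4(k-g)}>0.$$
Use Lemma 10 at these levels and Lemma 11 at all others. By (3) and (6),
$$\mathrm{OPT}-W\le3\mathcal R+\max\left\{3\delta(g),\ \frac{14d-6+5\eta}{g-\frac{dg}{4(k-g)}}\right\}\mathrm{OPT}.\tag{7}$$

Take $g=k/2$, and recall that $K\ge30$. Then $\delta(g)\le e^{2-K/8}$, so $3K\delta(g)\le90e^{-7/4}<16$. Also $5\eta\le5dKe^{-K/4}\le150e^{-15/2}d<0.1d$. So the second entry of the maximum is at most $28.2/(K-\frac12)<30/K$. Settings A and B now give the two inequalities of Theorem 1.

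For the asymptotic statement, take $g=k-4d-2\sqrt{dk\ln K}$. Then $\delta(g)=K^{-2}$, $\eta=o(d)$, and the denominator in (7) is $(1-o(1))k$. ∎

## 5. Proof of Theorem 2

The construction extends Vickrey's single-item example [Vi], in which a bidder with a known value mixes against a bidder with a private value.

Let $c=d$ if $d$ divides $k$, and $c=\lceil d/2\rceil$ otherwise. Write $k=Ac+r$ with integers $A\ge1$ and $0\le r<c$. In both cases $c+r\le d$. Put $\rho=r/c$. (For unit demand, $c=1$, $r=0$ and $A=k$.)

Let $\beta\in(0,1/3)$ have the atomless law
$$\mathbb P(\beta>b)=G(b)=\Big(\frac{1-3b}{1-b}\Big)^{1/A},\qquad0\le b\le\tfrac13.$$
There are $A+1$ bidders, who use independent copies of $\beta$. All values and bids not mentioned are zero.

* Each of $A$ *strong* bidders has value $1$ on her first $c$ slots and bids her $\beta$ on each of them.
* With probability $2/3$, the *weak* bidder has all values and bids zero. Otherwise she has value $v=1-(1-\rho/2)(1-\beta)^2$ on her first $c+r$ slots and bids $\beta$ on each of them.

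Note that $\beta\le v<1$, so nobody overbids. Bidding zero on a worthless slot is optimal. We check the other slots.

**Strong bidders.** The opponents of a strong bidder have $(A-1)c+(c+r)=k$ slots that can carry a positive bid, in blocks of size at least $c$. So a bid $b\in(0,1/3]$ on one of her first $c$ slots loses exactly when all $A$ opposing blocks are above it. It wins with probability
$$1-\tfrac13G(b)^A=\frac{2}{3(1-b)}$$
and earns $2/3$. A bid above $1/3$ earns less. By monotonicity, a zero bid wins with probability at most $2/3$. So her strategy is a best response.

**The weak bidder.** Her first $r$ slots win with any positive bid. Each of her next $c$ slots wins exactly when it outbids some strong bidder. With a bid $b\in[0,1/3]$, this has probability $1-G(b)^A=2b/(1-b)$. Bids above $1/3$ are therefore useless.

Each of her first $r$ bids is at least the average of the next $c$. So a bid vector $(b_h)$ with entries in $[0,1/3]$ earns at most
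$$rv+\sum_{h=r+1}^{r+c}f(b_h),\qquad\text{where } f(b)=(v-b)\frac{2b}{1-b}-\rho b.$$
Equality holds when the first $c+r$ bids are equal and positive and the rest are zero. The derivative
$$f'(b)=2-\rho-\frac{2(1-v)}{(1-b)^2}$$
is decreasing and vanishes at $b=\beta$. So her strategy is a best response too.

**The loss.** When the weak bidder has value zero, the outcome is efficient. Otherwise she should receive exactly $r$ units. With probability $2\beta/(1-\beta)$, she takes $c$ further units from a strong bidder, which costs $c(1-v)$ in welfare. Hence
$$\mathrm{OPT}-W=\tfrac13\,c\,(1-\tfrac\rho2)\,\mathbb E[2\beta(1-\beta)]=(c-\tfrac r2)\lambda_A,\qquad\lambda_A=\frac23\int_0^{1/3}(1-2b)G(b)\,db.$$
The sequence $\lambda_A$ increases from $\lambda_1=\frac43\ln\frac32-\frac49>\frac1{11}$ to the limit $\frac4{27}$.

Finally, $\mathrm{OPT}\le k$. We have $c-r/2=d$ when $d$ divides $k$, and $c-r/2\ge d/4$ always. ∎

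## 6. Proof of Theorem 3

Slots are now bidders. Use Setting A, so that $\mathcal R=\eta=0$. Lemma 10 gives $\Phi\le8$ everywhere. We show that $\Phi\le4k^{-2}$ outside a short set of levels.

Put $\Delta=4\sqrt{k\ln k}$ and $g=k-4-\Delta$. For $k\ge100$ we have $g>0$ and $\delta(g)=k^{-8}$.

**High levels.** If $m(z)\le g$, Lemma 11 gives $\Phi(z)\le3k^{-7}$. If $z>\bar v$, then $L(z)=D(z)=0$, so $\Phi(z)\le0$.

**Low levels.** First, $\pi_i\le U_i$. If $b_i>v_i$, this holds because $\pi_i\le0\le U_i$. Otherwise it holds because any bid slightly above $b_i$ wins with probability at least $x_i$. In equilibrium $\mathbb E\pi_i=\mathbb EU_i$, so $\pi_i=U_i\ge0$ almost surely. In particular, almost surely no winner overbids.

Let $z_1=\sup\{z\ge0:m(z)>k+\Delta+1\}$, with $z_1=0$ if this set is empty. Take $0\le z<z'<z_1$. Then $m(z')>k+\Delta+1$. By (2), some bidder $i$ has, with positive probability, both $v_i>z'$ and $t_i>k+\Delta+1$.

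On this event, the expected number of opposing scores above $s_i$ is at least $k+\Delta$. So (1) gives
$$x_i\le e^{-\Delta^2/(2(k+\Delta))}\le k^{-4},\qquad\text{and hence}\qquad U_i=\pi_i\le\bar vk^{-4}.$$
Let $B=b(S_k)$ be the lowest winning bid. A bid slightly above $z$ wins with probability at least $\mathbb P(B\le z)$. So on the same event $U_i\ge(z'-z)\mathbb P(B\le z)$. Letting $z'\uparrow z_1$, we obtain
$$\mathbb P(B\le z)\le k^{-3}\qquad\text{for }0\le z\le z_1-\bar v/k.$$
Both $L(z)$ and $D(z)$ are at most the expected number of winners who bid at most $z$. For these $z$, that number is at most $k^{-2}$. Hence $\Phi(z)\le L(z)+3D(z)\le4k^{-2}$.

**Remaining levels.** Every other $z\in[0,\bar v]$ either lies in $(z_1-\bar v/k,\,z_1]$ or satisfies $g<m(z)\le k+\Delta+1$. By (D), $m$ decreases at rate at least $\kappa n$ on $[0,\bar v]$. So these levels have measure at most $\bar v/k+(2\Delta+5)/(\kappa n)$.

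By (6), and since $40\le2\sqrt{k\ln k}$,
$$\mathrm{OPT}-W\le8\Big(\frac{\bar v}k+\frac{2\Delta+5}{\kappa n}\Big)+\frac{4\bar v}{k^2}\le\frac{66\sqrt{k\ln k}}{\kappa n}+\frac{9\bar v}k.\qquad∎$$

## 7. Proof of Theorem 4

This is a distribution-free form of the concentration arguments of [Sw] and [HSV]. The price $p$ below corresponds to the high threshold bid of [HSV].

Put $g=k-4d-\sqrt{dk\ln K}>0$, so that $\delta=\delta(g)=K^{-1/2}$. Let $p$ be the least nonnegative number with $\mathbb E\,\#\{e:b_e>p\}\le g$. Then $\mathbb E\,\#\{e:b_e\ge p\}\ge g$.

**Utility.** Every score $s$ with $b(s)>p$ has $t(s)\le g$. So (5) gives $u(z)\ge(1-\delta)(z-p)^+$. The optimal allocation serves at most $k$ bidders. Apply Lemma 7 and the $\epsilon$-equilibrium condition to them, and individual rationality to the rest. This gives
$$\Pi:=\mathbb E\sum_i\bar\pi_i\ge(1-\delta)(\mathrm{OPT}-kp)-k\epsilon.$$

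**Revenue.** A slot with $t_e<g$ has $b_e\ge p$ and $x_e\ge1-\delta$. By (2), the expected number of such slots is $g$. So the expected revenue is at least $(1-\delta)gp$.

Welfare is utility plus revenue, and $\Pi\ge0$. Therefore
$$W\ge\frac gk\,\Pi+(1-\delta)gp\ge(1-\delta)\frac gk\,\mathrm{OPT}-k\epsilon.$$
For $K\ge30$ we have $1+4/\sqrt K\le\sqrt{\ln K}$, and so
$$(1-\delta)\frac gk\ge1-\frac1{\sqrt K}-\frac4K-\sqrt{\frac{\ln K}K}\ge1-2\sqrt{\frac{\ln K}K}.$$

**Tightness.** Take $k$ unit-demand bidders of value $1$ who bid $0$, and $k+1$ unit-demand bidders of value $1-\epsilon$ who bid their value. Nobody can win with a bid below $1-\epsilon$. So this is an $\epsilon$-equilibrium, with $\mathrm{OPT}=k$ and $W=(1-\epsilon)k$. ∎

## 8. Remarks

**Independence is necessary.** Take any inefficient pure equilibrium of a two-bidder single-item first-price auction with atomless bids, such as the asymmetric uniform example in [Kr, §4.3]. Replace each bidder by $k$ unit-demand copies who share her value and her bid, and sell $k$ units. A copy wins exactly when it outbids the other group, even after a deviation. So this is an equilibrium with correlated values, and its welfare ratio is the same constant below $1$ for every $k$.

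**What remains open.** We have not determined the leading constant. Our bounds place $k\,(1-\mathrm{PoA}(k,1))$ between $4/27-o(1)$ and $8+o(1)$. The explicit bound $1-30d/k$ improves on $1-1/e$ once $k\ge82d$, and says nothing new for small $k/d$. We have not shown that the rate in Theorem 3 is optimal.
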